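# Quasi-long-ranged order of hard-core spins beyond the vortex threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the hard-core XY model on the square lattice, neighboring spins enclose an angle of at most Δ and all allowed configurations are equally likely. Vortices appear at Δ = π/2. Simulations find that quasi-long-ranged order survives their appearance, whereas slow decay of correlations had been proved only up to Δ = π/4. We prove a power-law lower bound for all Δ ≤ π/2 + ε, where ε > 0 is an absolute constant. For π/2 < Δ ≤ π/2 + ε, vortices have positive density and the correlation function along the axes lies between two power laws. The same bounds hold for the step model at low temperature, and the lower bound extends to hard-core clock models with large even N. The proof uses a planar duality between two embedded Ising models and shows that this duality has room to spare.

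## I. Introduction

When a system has constraints but no energy scale, any order it displays is produced by entropy. Hard-core spins are a simple lattice example. Sommers, Placke, Moessner and Sondhi [1] studied their XY and $Z_N$ versions on the square lattice. Their first principal result, obtained numerically, is that the Kosterlitz–Thouless (KT) phase extends beyond the inclusion angle π/2 at which vortices become allowed. They called this regime quasi-long-ranged order by disorder and placed its end near 0.56π, in agreement with Ref. [2].

We prove that this regime exists. Let $G$ be the spin correlation function. There is an absolute constant ε > 0 for which the following hold.

(i) For π/2 < Δ ≤ π/2 + ε, the hard-core XY model has a positive density of vortices, and $c\,r^{-2}\le G(2r,0)\le C r^{-\eta_0}$ with $\eta_0>0$. The same bounds hold for the step model [3] at low temperature.

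(ii) The lower bound holds for every monotone XY interaction that forbids angles above π/2. This settles the vortex-free case of a problem raised by Peled and Spinka [7].

(iii) The lower bound holds for all vortex-free hard-core clock models with even $N$. For large even $N$ it continues to hold in a range where vortices are allowed.

Section II defines the models and reviews earlier work. Section III sets up the percolation tools, and Section IV derives the phase diagram from them. Section V lists what remains open. Appendix A proves the comparison theorem on which (i) and (iii) rest, and Appendix B proves the upper bound.

## II. Models and Background

### A. Models and Notation

Spins $\mathbf s_v=(\cos\theta_v,\sin\theta_v)$ occupy an $L\times L$ torus with $L$ even. A priori, $\theta_v$ is uniform on the circle (XY spins) or on the multiples of $2\pi/N$ (clock spins, with $N$ always even). A configuration has weight

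$$\prod_{\langle uv\rangle}w\big(\mathrm{angle}(\mathbf s_u,\mathbf s_v)\big),$$

where $w:[0,\pi]\to[0,1]$ is non-increasing. We write $G(x)=\langle \mathbf s_0\cdot\mathbf s_x\rangle$, and $|\cdot|$ denotes the sup-distance.

The main example is

$$w_{\Delta,q}(d)=\begin{cases}1,&d\le\Delta,\\ q,&d>\Delta.\end{cases}$$

The inclusion models have $q=0$. The clock model $(N,p')$ of Ref. [1] has $\Delta=\pi(p'-1)/N$ and is vortex-free when $N>2(p'-1)$. Reversing the spins on one sublattice gives the corresponding exclusion models. The step model, with bond energy $-\mathrm{sgn}(\mathbf s_u\cdot\mathbf s_v)$, has $\Delta=\pi/2$ and $q=e^{-2\beta}$.

We treat two classes of weights.

- **Class A.** For XY spins, $w=0$ on $(\pi/2,\pi]$ and $w(d)>0$ for some $d>0$. For clock spins, $w=0$ on $[\pi/2,\pi]$ and $w(0)>0$.
- **Class B$_\varepsilon$.** Here $w=1$ on $[0,\pi/2]$ and $w\le\varepsilon$ on $(\pi/2+\varepsilon,\pi]$. For clock spins we also require $N\ge2/\varepsilon$.

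### B. Remarks about Earlier Work

The closest rigorous result is that of Aizenman [6], who built on an idea of Patrascioiu and Seiler [5]. For monotone interactions that forbid angles above π/4, he showed that on every scale some pair of spins has correlation at least a constant times the inverse square of their distance. Peled and Spinka [7, Sec. 2.8.2] point out that this constraint is stronger than the one that removes vortices, and they leave weaker constraints open.

The proof of Fröhlich and Spencer [8] and its successors [9] treat the cosine, Villain and related interactions through duality with height functions. They do not cover $w_{\Delta,q}$, whose Fourier coefficients $(1-q)\sin(n\Delta)/\pi n$ change sign. For the step model, the evidence for a KT phase has been numerical [4].

We borrow several ideas. The embedded Ising models go back to Wolff and to Refs. [5,6], and the simultaneous use of two perpendicular axes appears in Refs. [10]. Planar crossing arguments of a related kind are used for height functions in Refs. [11]. Trading one perturbation against another through pivotal sites is the method of Aizenman and Grimmett [12]. Our contribution is to find a duality that reaches π/2 and to show that it has slack which can pay for vortices.

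## III. Methods

### A. Two Embedded Ising Models

Write

$$\mathbf s_v=(\tau_v\cos\psi_v,\ \sigma_v\sin\psi_v),\qquad \psi_v\in[0,\pi/2],\quad\sigma_v,\tau_v=\pm1 .$$

A priori, $\psi_v,\sigma_v,\tau_v$ are independent and the signs are fair. This also holds for even clocks if a sign multiplying zero is chosen by a fair coin.

Fix $\psi$ and $\tau$. The angle on an edge $e=uv$ is $\alpha_e$ if $\sigma_u=\sigma_v$ and $\alpha_e'$ otherwise, where

$$(\alpha_e,\alpha'_e)=\begin{cases}(|\psi_u-\psi_v|,\ \psi_u+\psi_v),&\tau_u=\tau_v,\\ (\pi-\psi_u-\psi_v,\ \pi-|\psi_u-\psi_v|),&\tau_u\ne\tau_v.\end{cases}\tag{1}$$

Since $\alpha_e\le\alpha'_e$, the signs $\sigma$ form a zero-field Ising ferromagnet, possibly with infinite couplings. Its Fortuin–Kasteleyn (FK) representation has bond parameters $p_e=1-w(\alpha'_e)/w(\alpha_e)$.

We use two standard facts [13]. The FK clusters carry independent fair signs, and the FK bonds stochastically dominate independent bonds of probabilities $p_e/(2-p_e)$. The first fact gives

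$$\langle\sin\theta_x\sin\theta_y\rangle=\mathbb E\big[\sin\psi_x\sin\psi_y\,\mathbf 1\{x,y\text{ lie in one FK cluster}\}\big].\tag{2}$$

Equation (1) also shows that

$$\psi_u+\psi_v\ge\pi/2\quad\Longrightarrow\quad \alpha_e\le\pi/2\ \text{ and }\ \alpha'_e\ge\psi_u+\psi_v.\tag{3}$$

These statements have mirror versions, with $\sigma\leftrightarrow\tau$, $\psi\to\pi/2-\psi$ and $\sin\leftrightarrow\cos$. In particular $G\ge0$.

Let $W(\psi)$ be the weight summed over all signs.

**Proposition 1.** For every set $S$ of sites, $\mathbb P(\sigma=\tau=1\text{ on }S\mid\psi)\ge4^{-|S|}$. If $w=1$ on $[0,\pi/2]$, then changing a single $\psi_v$ changes $W(\psi)$ by at most the factor $K=4^5$.

*Proof.* The set $S$ meets at most $|S|$ FK clusters. So, given $(\psi,\tau)$, the event that $\sigma=1$ on $S$ has probability at least $2^{-|S|}$. The same holds for $\tau$ given $(\psi,\sigma)$. Averaging the first bound over $\tau$ and then applying the second proves the first claim.

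Now let $S$ consist of $v$ and its four neighbors. Let $W^+$ be the part of $W$ with $\sigma=\tau=1$ on $S$, so that $W^+\le W\le4^5W^+$. In $W^+$, every edge at $v$ joins two spins in the same quadrant and has weight 1. Hence $W^+$ does not depend on $\psi_v$. ∎

Thus the field $\psi$ can be changed locally at bounded cost, even where the spins themselves are jammed.

Call a random field with values in $[-1,1]$ **$K$-regular** if it has a positive density that changes by at most a factor $K$ when one coordinate is changed. In class B$_\varepsilon$ we set

$$\xi_v=\frac4\pi\tilde\psi_v-1.\tag{4}$$

For XY spins $\tilde\psi=\psi$, and $\xi$ is $K$-regular by Proposition 1.

For clock spins, add to each $\theta_v$ an independent uniform variable in $[-\pi/N,\pi/N]$, and let $\tilde\psi_v$ be the acute angle between the resulting direction and the horizontal axis. Then $|\tilde\psi_v-\psi_v|\le\pi/N$, and the law of $\tilde\psi_v$ given the spins depends only on $\psi_v$. A priori the $\tilde\psi_v$ are independent and uniform. Their true density is therefore proportional to the a priori conditional mean of $W(\psi)$ given $\tilde\psi$. This mean is taken over a product measure whose factor at $v$ depends only on $\tilde\psi_v$. So $\xi$ is again $K$-regular.

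### B. Planar Duality

Given any real field $X$, color the edge $uv$ **blue** if $X_u+X_v>0$ and **red** otherwise. The two pairs of opposite sides of a plaquette have the same total. Hence:

> **Plaquette rule.** If two opposite sides of a plaquette are blue, then at least one other side is blue.

Give each site a coin that makes it **strong** or **weak**. A site is **passable** if it is strong or has two perpendicular blue edges. A site is **straight** if it has exactly two blue edges and they are collinear. A path is **open** if its edges are blue and its interior sites are passable.

We write $x\leftrightarrow y$ if an open path joins $x$ to $y$. This event is increasing in $X$ and in the set of strong sites. Red-open paths are defined in the same way, with blue replaced by red and strong by weak.

**Proposition 2.** Let $n\ge2$. For every field and every choice of coins, either an open path joins the left and right sides of $\{0,\dots,n\}^2$, or a red-open path joins its top and bottom.

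*Proof.* Consider the medial graph of the square. Its vertices are the lattice edges, and two are adjacent when they are perpendicular and share a site. Its bounded faces are quadrilaterals, one for each plaquette and one for each interior site.

By the plaquette rule, colors can alternate around a face only if the face belongs to a site. In such a face draw the blue diagonal if the site is strong and the red diagonal if it is weak. In every other face draw either diagonal. A diagonal of this second kind creates no new monochromatic connection, because endpoints of equal color are already joined in that color along the face.

The result is a triangulated disc. Its boundary splits into four arcs, each consisting of edges that touch one side of the square. By the Hex lemma, either a blue path joins the left and right arcs or a red path joins the other two. After the redundant diagonals are bypassed, consecutive edges of this path share a site that is passable for their color. This yields the required lattice path. ∎

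FK connections do not depend on the coins, so nothing obliges us to cut blue paths at weak straight sites. This is the slack in the duality.

### C. A Comparison Theorem

Let $\xi$ be $K$-regular, and fix $\delta\in(0,1/2]$ and $t\in[0,1]$. Independently of $\xi$ and of one another, let each site be **weak** with probability $(1-t)/2$, **damaged** with probability $t$, and **fragile** with probability $\delta$. Put

$$X_v=\begin{cases}\xi_v,&v\text{ undamaged},\\ \xi_v-\delta,&v\text{ damaged and not fragile},\\ -2,&v\text{ damaged and fragile}.\end{cases}$$

Call the resulting law $\mathbb P_t$. At $t=0$ we have the field $\xi$ with fair coins. At $t=1$ every site is passable, but an edge $uv$ is blue only if $\xi_u+\xi_v>2\delta$ and neither endpoint is fragile.

**Theorem 1.** For every $K$ there is $\delta=\delta(K)>0$ such that, for all $L\ge20$, all $K$-regular fields and all $x\ne y$,

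$$\mathbb P_1(x\leftrightarrow y)\ge\tfrac12\,\mathbb P_0(x\leftrightarrow y).$$

The proof, given in Appendix A, uses no correlation inequality for $\xi$. From now on we fix $\delta=\delta(4^5)$ and $\varepsilon=\delta/4$.

## IV. Phase Diagram

### A. Slow Decay of Correlations

**Theorem 2.** For every model in class A or class B$_\varepsilon$, every $r\ge1$ and every even $L\ge4r+20$,

$$G(2r,0)\ge\frac1{100\,(2r+3)^2}.\tag{5}$$

*Proof.* Call an edge **high** if $\psi_u+\psi_v\ge\pi/2$. Let $H_{xy}$ be the event that $x$ and $y$ are joined by high FK bonds of $\sigma$. A high edge has an endpoint with $\psi\ge\pi/4$, so Eq. (2) gives

$$\mathbb P(H_{xy})\le2\sum_{x',y'}\langle\sin\theta_{x'}\sin\theta_{y'}\rangle.\tag{6}$$

Here $x'$ runs over $x$ and its four neighbors, and $y'$ runs over $y$ and its four neighbors.

We claim that, with fair coins,

$$\mathbb P_0(x\leftrightarrow y)\le2\,\mathbb P(H_{xy}).\tag{7}$$

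In class A take $X=4\psi/\pi-1$. By Eq. (3), every blue edge is a high edge with $p_e=1$, and Eq. (7) follows.

In class B$_\varepsilon$ take the field (4). If $\xi_u+\xi_v>2\delta$, then

$$\psi_u+\psi_v>\frac\pi2+\frac{\pi\delta}2-\frac{2\pi}N>\frac\pi2+\varepsilon,$$

where the term $2\pi/N$ is absent for XY spins. By Eq. (3), such an edge has $p_e\ge1-\varepsilon$. Given $\psi$, $\tau$ and $\xi$, the FK bonds on these edges therefore dominate independent bonds that fail with probability $2\varepsilon$.

Assign each edge to its left or lower endpoint. A site then owns a failed bond with probability at most $4\varepsilon=\delta$, independently of the other sites. These sites can be coupled to lie among the fragile ones. Hence $\mathbb P(H_{xy})\ge\mathbb P_1(x\leftrightarrow y)$, and Theorem 1 gives Eq. (7).

The mirror argument bounds red-open connections by cosine correlations. It uses the field $-\xi$ in class B$_\varepsilon$. Edges with $X_u+X_v=0$ have probability zero, except for class A clocks, where they have $p_e=1$ as well.

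Now apply Proposition 2 with $n=2r+2$. By the 90° symmetry of the torus, the red crossing may also be taken from left to right when we compute its probability. A union bound and Eqs. (6) and (7) give

$$1\le4\sum_{x\in\text{left}}\ \sum_{y\in\text{right}}\ \sum_{x',y'}G(y'-x').\tag{8}$$

The sum has $25(2r+3)^2$ terms. In each, the horizontal separation lies between $2r$ and $2r+4$.

It remains to compare these terms with $g(r)$, where $g(m)=G(2m,0)$. Given the spins on columns $0$ and $L/2$, the two halves of the torus are independent and are mirror images in law. The Cauchy–Schwarz inequality therefore gives

$$G(m+m',k)\le\sqrt{g(m)g(m')}\qquad(0\le m,m'\le L/2).$$

Applied to the pair $(m-1,m+1)$ with $k=0$, this shows that $g$ is convex. Since $g(m)=g(L/2-m)$, it is non-increasing up to $L/4$. Every separation in Eq. (8) can be written as $m+m'$ with $r\le m,m'\le r+2$. So every term is at most $g(r)$, which proves Eq. (5). ∎

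Theorem 2 covers every hard-core XY model with $0<\Delta\le\pi/2+\varepsilon$. It covers every vortex-free hard-core clock with even $N$. For even $N\ge2/\varepsilon$ it covers all odd $p'$ with $(p'-1)/N\le1/2+\varepsilon/\pi$. These include the models $N=2(p'-1)$ with large $p'$, which have no height representation.

### B. Quasi-Long-Ranged Order by Disorder

**Theorem 3.** Consider XY spins with weight $w_{\Delta,q}$, where $\pi/2\le\Delta\le\pi/2+\varepsilon$ and $0\le q\le\varepsilon$. There are $C,\eta_0>0$ such that, for all $r\ge1$ and even $L\ge4r+20$,

$$\frac1{100\,(2r+3)^2}\le G(2r,0)\le C r^{-\eta_0}.$$

If $\Delta>\pi/2$, the density of vortices is bounded below uniformly in $L$.

*Proof.* The lower bound is Theorem 2, and the upper bound is Proposition 4 in Appendix B.

For the last claim, take a $5\times5$ block. By Proposition 1, its 20 outer neighbors all point into the first quadrant with probability at least $4^{-20}$. Inside the block, consider the pattern with $\theta=\pi$ at the center, $\pi/2$ above the center, $-\pi/2$ at the other three neighbors of the center, and $0$ elsewhere.

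This pattern contains a vortex–antivortex pair. All its angles, including those with the outer neighbors, are at most $\pi/2$. For $\Delta>\pi/2$, a fixed neighborhood of the pattern therefore contains the pair and has weight 1. Since $w\le1$, the conditional probability of this neighborhood is at least its a priori probability. ∎

Taking $\Delta=\pi/2$ shows that the step model has algebraically decaying correlations for $\beta\ge\frac12\log(1/\varepsilon)$.

### C. The Paramagnetic Phase

Let $q=0$ and $\Delta=\pi-\gamma$ for XY spins. Each neighbor forbids an arc of length $2\gamma$, so a spin always retains a set of length at least $2\pi-8\gamma$. Moving one neighbor changes the spin's conditional law by at most $2\gamma/(2\pi-8\gamma)$ in total variation. Four times this number is less than 1 when $\gamma<\pi/8$, and Dobrushin's criterion [14] then gives exponential decay uniformly in $L$.

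Let $\Delta_c$ be the infimum of the angles with such decay. We have proved

$$\frac\pi2<\frac\pi2+\varepsilon\le\Delta_c\le\frac{7\pi}8 .$$

## V. Conclusions

The appearance of vortices does not destroy quasi-long-ranged order in the hard-core XY model. The angle π/2 is where the bonds of two perpendicular embedded Ising models become complementary. By symmetry each then has density 1/2, the value measured in Appendix B of Ref. [1]. The two bond systems can cross each other at a site, and this extra connectivity sustains slow decay past π/2.

Several parts of the numerical picture remain unproved. Our ε is extremely small, whereas simulations give $\Delta_c-\pi/2\approx0.06\pi$. The exponent 2 is far from the expected $\eta\le1/4$, and we do not determine the nature of the transition. For clocks we prove only the lower bound, which does not exclude true long-ranged order. Odd $N$ is not treated, because an odd clock has no two perpendicular reflection axes.

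## Appendix A: Proof of the Comparison Theorem

Throughout this appendix, constants depend only on $K$.

### 1. Reduction to a Local Modification

Let $F(t)=\mathbb P_t(x\leftrightarrow y)$. Russo's formula for the independent marks gives

$$F'(t)=\frac12\sum_z\mathbb P_t(\text{coin at }z\text{ is pivotal})-\sum_v\mathbb P_t(\text{damage at }v\text{ is pivotal}).\tag{A1}$$

Let $E_v$ be the event that $x\leftrightarrow y$ holds when $X_v$ is replaced by $1$ and fails when it is replaced by $-2$. This event does not involve $\xi_v$ or the damage and fragility of $v$.

If the damage at $v$ is pivotal, then $E_v$ occurs and the damage changes the color of some edge. So either $v$ is fragile, or $\xi_v$ lies in one of four intervals of length $\delta$ determined by the neighbors. The conditional density of $\xi_v$ is at most $K/2$, and hence

$$\mathbb P_t(\text{damage at }v\text{ is pivotal})\le(1+2K)\,\delta\,\mathbb P_t(E_v).\tag{A2}$$

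We use three operations:

- exchange the values of two sites, together with their $\xi$, damage and fragility;
- resample the value of a site in $(0,\frac12]$ or in $(-\infty,-\frac12]$;
- make a site strong.

Any fixed list of boundedly many operations maps an event of probability $p$ into an event of probability at least $cp$. To see this, first let the $\xi_v$ be independent and uniform. Exchanges then preserve the measure, and each of the three target conditions has probability at least $1/8$. By $K$-regularity, passing to the true density costs at most a factor $K$ for each altered site.

Suppose $v$ is within distance 6 of $x$ or $y$. On $E_v$, resample in $(0,\frac12]$ every non-positive value among $v$ and its neighbors. All edges at $v$ become blue and no blue edge is lost, so $x\leftrightarrow y$. There are boundedly many such lists, so $\mathbb P_t(E_v)\le CF(t)$.

The remaining sites are handled by the following statement.

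**Proposition 3.** Suppose $v$ is at distance at least 7 from $x$ and $y$. For each configuration in $E_v$ there is a list of boundedly many operations, within distance 5 of $v$, after which the coin at a specified site $z$ within this distance is pivotal. This holds whatever the resampled values are.

There are boundedly many lists for each $v$, and boundedly many $v$ near each $z$. Therefore

$$\sum_v\mathbb P_t(E_v)\le CF(t)+C\sum_z\mathbb P_t(\text{coin at }z\text{ is pivotal}).$$

Put $C'=(1+2K)C$ and choose $\delta\le1/(2C')$. Equations (A1) and (A2) give $F'\ge-F/2$. Thus $F(1)\ge e^{-1/2}F(0)$, which proves Theorem 1. It remains to prove Proposition 3.

### 2. Arms and Terminals

Let $X^-$ be the configuration with $X_v=-2$. Let $\mathcal C_x$ consist of $x$ and all passable sites joined to $x$ by an open path in $X^-$, and define $\mathcal C_y$ likewise. These sets are disjoint, and no open path of $X^-$ joins them.

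Choose a self-avoiding open path from $x$ to $y$ in the configuration with $X_v=1$. It must visit $v$ or a neighbor of $v$, since otherwise it would be open in $X^-$. Its part before the first such visit and its part after the last are the two **arms**. Orient them from $x$ and from $y$ toward $v$. They lie in $\mathcal C_x$ and $\mathcal C_y$, respectively, which has two consequences.

- **(F1)** No blue edge joins the arms. No site other than $v$ is joined to the two arms by perpendicular blue edges.
- **(F2)** An edge of one arm and an edge of the other are never opposite sides of a plaquette. This follows from (F1) and the plaquette rule.

Choose coordinates with $v=(3,3)$. Let $B=\{1,\dots,5\}^2$, call its 20 outer neighbors the **rim**, and let $D$ be the union of $B$ and the rim. Points such as $(0,0)$ are not in $D$. Each rim site has exactly one neighbor in $B$.

The first site of an arm in $D$ is its **entry**, and it lies on the rim. Every rim site and every corner of $B$ that lies on an arm has a successor on that arm. Coordinates below are understood up to symmetries of the square and exchange of the arms.

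An arm is **hooked** if it passes successively through $(0,0)$, its entry $(1,0)$, and $(1,1)$. We select a **terminal** on each arm as follows.

- **Case 1.** The entries are $(1,0)$ and $(0,1)$. They are the terminals.
- **Case 2.** One arm is hooked through $(1,0)$, and the other enters at $(2,0)$ or $(0,2)$. The terminals are $(1,1)$ and the other arm's entry.
- **Case 3.** All other situations. The terminal of a hooked arm is its corner of $B$. The terminal of any other arm is its entry.

The sites of an arm up to and including its terminal are called **kept**. The only kept sites in $D$ are the entries and the terminals.

*Claim. In Case 3, neither terminal is adjacent to a kept site of the other arm, and the terminals are at sup-distance at least 2.*

First, the entries are not adjacent. If they were, (F2) would prevent both arms from entering perpendicularly to their common side. So one arm would reach $(1,0)$ from $(0,0)$, and the other would reach $(2,0)$ from $(2,-1)$. By (F2), the successor of $(1,0)$ is not $(1,-1)$. It is therefore $(1,1)$, which is Case 2.

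Next, a terminal at a corner of $B$ can be adjacent to the other arm's entry only in Case 1. So the only remaining adjacency is between a terminal on the rim and a neighbor outside $D$ other than its predecessor. Such a terminal must be $(1,0)$, and there are two possibilities.

- The predecessor is $(1,-1)$, and $(0,0)$ is kept on the other arm. By (F2), that arm does not use the edge from $(0,0)$ to $(0,-1)$. Its two edges at $(0,0)$ therefore go to $(-1,0)$ and $(0,1)$. Then $(0,1)$ is its entry, which is Case 1.
- The predecessor is $(0,0)$, and $(1,-1)$ is kept on the other arm. By (F2), that arm does not use the edge from $(1,-1)$ to $(0,-1)$, so it uses the edge to $(2,-1)$. By (F2) again, the successor of $(1,0)$ is not $(2,0)$. It is therefore $(1,1)$. The first arm is then hooked, and $(1,0)$ is not its terminal.

Finally, the terminals can be diagonal neighbors only in Cases 1 and 2. This proves the claim.

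### 3. Creating a Straight Site

To **lower** a site means to resample it in $(-\infty,-\frac12]$ unless its value already lies there. Lowering never increases a value.

**Cases 1 and 2.** The terminals are diagonal neighbors. Name them $P$ and $Q$ so that $X_P\le X_Q$. A common neighbor with a blue edge to $P$ would also have one to $Q$, contradicting (F1). So both common neighbors have red edges to $P$. The other two neighbors of $P$ must be its predecessor $P^-$ and its successor $P^+$.

Let $u$ be the common neighbor opposite to $P^-$, and let $u_1,u_2$ be the neighbors of $u$ other than $P$ and $Q$. The possibilities are:

| $P$ | $Q$ | $P^-$ | $P^+$ | $u$ | $u_1,u_2$ |
|---|---|---|---|---|---|
| (1,0) | (0,1) | (1,−1) | (2,0) | (1,1) | (2,1), (1,2) |
| (2,0) | (1,1) | (2,−1) | (3,0) | (2,1) | (3,1), (2,2) |
| (0,2) | (1,1) | (−1,2) | (0,3) | (1,2) | (2,2), (1,3) |
| (1,1) | (0,2) | (1,0) | (2,1) | (1,2) | (2,2), (1,3) |

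The pair $P=(1,1)$, $Q=(2,0)$ does not occur, because in that geometry $X_{(2,0)}\le-X_{(1,0)}<X_{(1,1)}$. In every row, $P^+$, $u_1$, $u_2$ and all neighbors of $u_1,u_2$ lie in $D$ and are not kept.

Exchange the values at $u$ and $P^+$. Then lower every site of $D$ that is neither kept nor equal to $u$.

Originally $X_u\le-X_P<X_{P^+}$. So only the value at $u$ has increased, the edges $Pu$ and $uQ$ are now blue, and $PP^+$ is red. Thus $z=P$ is straight. The sites $u_1,u_2$ can have blue edges only to $u$, since they and their other neighbors are lowered.

Let $\Gamma$ be the blue path from $x$ to $y$ formed by the kept sites and $u$. Put $U=\{u,u_1,u_2\}$.

**Case 3.** Among the shortest paths between the terminals with interior in $B$, there is one, $\Pi$, that passes without turning through an interior site $z$.

To see this, project the terminals to their nearest sites in $B$. If the projections differ by at least 2 in some coordinate, an L-shaped route works. Otherwise, since the terminals are at distance at least 2, we may assume that one is $(i,0)$ and the other has second coordinate 2. We then begin with $(i,0),(i,1),(i,2)$.

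Being shortest, $\Pi$ has no chords. Its interior sites have no kept neighbors except the terminals, which they meet only along $\Pi$.

Let $U$ consist of the interior of $\Pi$ and any terminal whose value is non-positive. Resample the sites of $U$ in $(0,\frac12]$. Lower every site that is neither kept nor on $\Pi$ and that lies in $D$ or is adjacent to a terminal.

Edges from $U$ to lowered sites are red. All edges of $\Pi$ are blue, and the kept parts of the arms remain blue. Thus $z$ is straight. By the claim, a terminal in $U$ has blue edges only along $\Pi$ or to kept sites of its own arm.

Let $\Gamma$ be the blue path from $x$ to $y$ formed by the kept sites and $\Pi$.

### 4. The Straight Site Is Pivotal

Values have changed only within distance 4 of $v$. Make every site of $\Gamma$ within distance 5 of $v$ strong. Then $\Gamma$ is open, because its other sites have their original coins and blue edges. It remains to show that $x\not\leftrightarrow y$ when $z$ is made weak.

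Let $S_x$ and $S_y$ be the parts of $\Gamma$ before and after $z$. In Cases 1 and 2, add $u_1,u_2$ to the part containing $u$. The construction gives three properties.

(a) Every blue edge with no endpoint in $U$ is blue in $X^-$. Indeed, no value outside $U$ has increased. Moreover, if $v\notin U$, then $v$ is lowered and its neighbors have values at most $\frac12$, so $v$ has no blue edge.

(b) A blue edge at a site of $U\cap S_x$ ends in $S_x\cup\{z\}$, and likewise for $S_y$. The two blue edges at $z$ belong to $\Gamma$.

(c) $S_x\setminus U\subset\mathcal C_x$ and $S_y\setminus U\subset\mathcal C_y$.

Suppose an open path joins $x$ to $y$ while $z$ is weak. It avoids $z$, which is straight. It contains a subpath from $S_x$ to $S_y$ with no interior site in either set.

By (b), the endpoints of this subpath are not in $U$, and its interior sites have no blue edge to $U$. By (a), all edges of the subpath, and all blue edges at its interior sites, are blue in $X^-$. The coins at those interior sites were not changed. So the subpath is open in $X^-$. By (c), it joins $\mathcal C_x$ to $\mathcal C_y$, a contradiction.

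This proves Proposition 3. ∎

## Appendix B: Power-Law Upper Bound

The argument below adapts the deformation method of Refs. [15]. Reference [1] mentions that an extension of that method to hard-core XY spins was in preparation, and we claim no priority for this part.

**Proposition 4.** For XY spins with weight $w_{\Delta,q}$, where $\pi/2\le\Delta<\pi$ and $0\le q\le1$, there are $C,\eta_0>0$ such that $G(x)\le C|x|^{-\eta_0}$ for all $x\neq0$, uniformly in $L$.

*Proof.* **Tight edges.** Call an edge *tight* if its angle is within $\kappa$ of $\Delta$. By Eq. (1), tightness of $uv$ confines $\psi_v$, given $\psi_u$, to a set of length $O(\kappa)$. By Proposition 1 we can fix $\kappa$ so that any given vertex-disjoint self-avoiding paths of total length $\ell$ are all tight with probability at most $8^{-\ell}$.

Regard $w$ as a function of the angle difference $d_e$ on the circle. Choose a smooth function $\rho$ with values in $[0,1]$ that vanishes at $\pm\Delta$ and equals 1 on edges that are not tight. Given $\theta$, independently label each edge *soft* with probability $\rho(d_e)^2$, and *rigid* otherwise. Rigid edges are tight.

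A soft edge carries the weight $f=w\rho^2$. For a constant $C_1$ and all $d,h$,

$$\sqrt{f(d+h)f(d-h)}\ge f(d)\left(1-\frac{C_1h^2}{\rho(d)^2}\right)_+.\tag{B1}$$

Indeed, Taylor's theorem gives $\rho(d+h)\rho(d-h)\ge\rho(d)^2-C_1h^2$. If the right side is positive and $C_1\ge\|\rho'\|_\infty^2$, then $\rho$ has no zero between $d-h$ and $d+h$, so $w$ is constant there.

**Deformations.** Consider the scales $r=4^j$ with $j\ge j_0$ and $3r\le|x|$. Put $A_j=\{r\le|u|\le9r/4\}$. For $u\in A_j$, let $R_u$ be the greatest length, up to $r/4$, of a self-avoiding tight path from $u$. These paths are disjoint for different scales. Counting paths therefore gives, for any set $J$ of scales and any $u_j\in A_j$,

$$\mathbb P(R_{u_j}\ge\ell_j\text{ for all }j\in J)\le\prod_{j\in J}2^{-\ell_j}.\tag{B2}$$

Call $j$ *blocked* if a self-avoiding rigid path of length $r/4$ starts in $A_j$. For unblocked $j$, let $\varphi_j(u)$ be the maximum of $\min\{1,(2-|u'|/r)_+\}$ over the sites $u'$ in the rigid cluster of $u$.

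Then $\varphi_j(0)=1$ and $\varphi_j(x)=0$. Its gradient vanishes except on soft edges $e=uv$ inside $A_j$, where $|\nabla_e\varphi_j|\le(1+R_u+R_v)/r$.

Condition on the labels and on the orbit of $\theta$ under the shifts $\theta\mapsto\theta+\sum_jt_j\varphi_j$, with $t_j\in\mathbb R/2\pi4^j\mathbb Z$. Different scales affect disjoint sets of edges. So the $t_j$ are independent, with densities

$$p_j(t)\propto\prod_{e\subset A_j\text{ soft}}f(d_e+t\nabla_e\varphi_j).$$

The modulus of the conditional mean of $e^{i(\theta_0-\theta_x)}$ is $\prod_jm_j$, where $m_j=|\int e^{it}p_j(t)\,dt|$.

**One scale.** Fix $h\in(0,1)$, and put $c=\frac12\sin^2h$ and $I_j=\int\sqrt{p_j(t+h)p_j(t-h)}\,dt$. For a suitable phase $t_0$ we have $1-m_j=2\int\sin^2\frac{t-t_0}2\,p_j(t)\,dt$. Also

$$\sin h\le\left|\sin\tfrac{t+h-t_0}2\right|+\left|\sin\tfrac{t-h-t_0}2\right|.$$

Multiplying by $\sqrt{p_j(t+h)p_j(t-h)}$, integrating and using the Cauchy–Schwarz inequality gives

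$$m_j\le1-cI_j^2\le1-c+2c(1-I_j).$$

By Eq. (B1), $1-I_j$ is at most the conditional mean of

$$Y_j=C_1h^2\sum_{e\text{ soft}}\frac{(\nabla_e\varphi_j)^2}{\rho(d_e)^2}.$$

Set $Y_j=1$ for blocked scales. Conditional independence now yields

$$G(x)\le\mathbb E\prod_j(1-c+2cY_j).\tag{B3}$$

**All scales.** For every scale,

$$Y_j\le Z_j:=\frac{C_1h^2}{r^2}\sum_{e=uv\subset A_j}(1+R_u+R_v)^2\,\frac{\mathbf 1\{e\text{ soft}\}}{\rho(d_e)^2}+\sum_{u\in A_j}\mathbf 1\{R_u=r/4\}.$$

Given $\theta$, the $Z_j$ are independent, and each factor $\mathbf 1\{e\text{ soft}\}/\rho(d_e)^2$ has mean at most 1. Expanding the product and applying Eq. (B2), we obtain

$$\mathbb E\prod_{j\in J}Z_j\le\prod_{j\in J}\left(Ch^2+C\,16^{j}\,2^{-4^{j-1}}\right)\le4^{-|J|}$$

once $h$ is small and $j_0$ is large. Equation (B3) gives $G(x)\le(1-c/2)^M$, where $M\ge\log_4|x|-C$ is the number of scales. ∎
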